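\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}
\newenvironment{pf}{{\it Proof.}}{\hfill $\square$\\}

\title{\bf A short proof of the Liouville property for foliated circle and interval bundles
\footnotetext{\textit{Mathematics Subject Classification.} Primary 58J65, 37C85, 57R30; Secondary 53C12.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fenley, Feres and Parwani proved that, on a foliated circle or interval bundle
over a closed negatively curved manifold, every continuous leafwise harmonic
function is constant on leaves. Matsumoto later removed the curvature
hypothesis. We give a short proof of the theorem, with no curvature hypothesis,
from the maximum principle and the basic properties of the heat kernel. It
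consists in comparing the first points at which the square of the function
reaches given levels on two different fibers.
\end{abstract}

\section{Introduction}

Let $K$ be a closed connected Riemannian manifold, $N$ its universal cover, and
$\Gamma$ the group of covering transformations. Let $X$ be the circle or a
compact interval. A continuous {\em foliated $X$-bundle} $(M,\mathcal{F})$ over
$K$ is the suspension of an action of $\Gamma$ on $X$ by homeomorphisms
\cite[Chapter 3]{candel}. That is,
$$M=(N\times X)/\Gamma,\qquad \gamma(p,x)=(\gamma p,\gamma x),$$
and the leaves are the images of the sets $N\times\{x\}$, with the metric lifted
from $K$. One says that $(M,\mathcal{F})$ has the {\em Liouville property} if
each continuous function on $M$ that is harmonic on every leaf is constant on
every leaf.

The following earlier results are the most relevant here.
\begin{enumerate}
\item The property fails for some foliated $S^2$-bundles (Feres and Zeghib
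\cite{fz}), and for some codimension one foliations that are not foliated
bundles (Deroin and Kleptsyn \cite{dk}).

\item Fenley, Feres and Parwani \cite[Theorem 1.2]{ffp} established it for
foliated circle and interval bundles when $K$ is negatively curved. Using
boundary values at infinity, they show that a counterexample may be taken to be
monotone on fibers. They then collapse part of the foliation, make it Lipschitz
by a change of coordinates, and differentiate to obtain a stationary measure,
which contradicts a theorem of Garnett \cite{garnett}.

\item Matsumoto \cite{matsumoto} removed the curvature hypothesis and extended
the result to transversely isometric foliations. His proof, the simplest earlier
one known to us, replaces boundary theory by martingale convergence. It retains
the collapsing, the Lipschitz estimate, the differentiation and Garnett's
theorem. Both proofs also rely on structure theory for minimal sets and compact
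leaves.
\end{enumerate}

We give a new proof of the theorem of \cite{ffp}, in the curvature-free form due
to Matsumoto.

\begin{theor}\label{main}
Every continuous foliated circle or interval bundle over a closed Riemannian
manifold has the Liouville property.
\end{theor}

None of the tools named in items 2 and 3 is needed. The proof has two steps.
\begin{itemize}
\item By the maximum principle, a counterexample yields a function $u(p,x)$ on
$N\times[a,b]$, invariant under a subgroup of finite index, with $|u|\le1$,
$u(\cdot,a)=0$ and $u(\cdot,b)=1$, and such that $u(\cdot,x)$ is harmonic and
non-constant for $a<x<b$ (section \ref{reduction}).

\item Pick a random point $p$ of the base, a point $q$ by heat diffusion from
$p$, and independent uniform levels $s,t\in(0,1)$. Compare the first $x$ at
which $u(q,x)^2=s$ with the first $x$ at which $u(p,x)^2=t$. By symmetry, the
former precedes the latter with probability at most $1/2$. Strict
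subharmonicity of $u^2$ makes this probability greater than $1/2$ (sections
\ref{passage} and \ref{end}).
\end{itemize}

The closest precedent for the second step is an argument of Deroin, Kleptsyn and
Navas \cite[Proposition 5.7]{dkn}; see also \cite[Lemma 4.1]{dknp}. They show
that a symmetric random walk on an interval, with no interior global fixed
point, has no stationary probability measure in the interior. One of their
proofs turns such a measure into Lebesgue measure and compares the areas under
the graphs of a homeomorphism and of its inverse. The other, like Garnett's
theorem, uses the fact that a convex function of a harmonic function is
subharmonic. Both ideas reappear below, as does the idea of \cite{ffp} of
driving all leaves by a single diffusion on the base. What we add is the use of
first-passage points, which lets the area comparison be applied directly to a
function that need not be monotone, together with the reduction of section
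\ref{reduction}.

The same proof applies to symmetric random walks (section \ref{discrete}). It
does not address the question, raised in \cite{ffp}, of general
$\mathbb{R}$-covered foliations, since it needs one heat kernel that serves for
all leaves.

\section{Harmonic functions and the heat kernel}\label{heat}

Let $k(p,q)$ be the heat kernel of $N$ at time $1$, and write $dp$, $dq$ for
Riemannian volume. We use only the following classical facts (see
\cite{dodziuk,grigoryan}).
\begin{enumerate}
\item A harmonic function on $N$ that attains its maximum or minimum is
constant.
\item The kernel $k$ is continuous and positive, and
$k(p,q)=k(q,p)=k(\gamma p,\gamma q)$ for all $\gamma\in\Gamma$.
\item Every bounded harmonic function $h$ on $N$ satisfies
\begin{equation}\label{mean}
\int_N k(p,q)h(q)\,dq=h(p).
\end{equation}
In particular $\int_N k(p,q)\,dq=1$.
\end{enumerate}
The third fact needs no sign condition on the curvature. Brownian motion on $N$
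is lifted from the closed manifold $K$, so it is defined for all time, and $h$
evaluated along it is a bounded martingale.

If $h$ is bounded, harmonic and non-constant, these facts give, for every $p$,
\begin{equation}\label{strict}
\int_N k(p,q)h(q)^2\,dq-h(p)^2=\int_N k(p,q)\bigl(h(q)-h(p)\bigr)^2\,dq>0 .
\end{equation}

The symmetry of $k$ enters only through the next lemma, an instance of the mass
transport principle (compare \cite{blps}).

\begin{lem}\label{half}
Let $\Lambda\subset\Gamma$ have finite index, and let $A:N\times N\to[0,1]$ be a
Borel function such that $A(\gamma p,\gamma q)=A(p,q)$ for $\gamma\in\Lambda$
and $A(p,q)+A(q,p)\le1$. Then $\int_N k(p,q)A(p,q)\,dq\le 1/2$ for some
$p\in N$.
\end{lem}
\begin{pf}
Let $D$ be a Borel fundamental domain for $\Lambda$. Its volume is positive and
finite. The function $\Phi=kA$ is non-negative and $\Lambda$-invariant, so
\begin{align*}
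\int_D\int_N\Phi(p,q)\,dq\,dp
&=\sum_{\gamma\in\Lambda}\int_D\int_D\Phi(p,\gamma q)\,dq\,dp\\
&=\sum_{\gamma\in\Lambda}\int_D\int_D\Phi(\gamma^{-1}p,q)\,dp\,dq
=\int_D\int_N\Phi(q,p)\,dq\,dp .
\end{align*}
Since $\Phi(p,q)+\Phi(q,p)\le k(p,q)$, the first and last integrals have sum at
most $\mathrm{vol}(D)$. Hence each is at most $\mathrm{vol}(D)/2$.
\end{pf}

\section{Reduction to an interval}\label{reduction}

A continuous leafwise harmonic function on $M$ lifts to a bounded continuous
function $F:N\times X\to\mathbb{R}$ that is harmonic in the first variable and
satisfies $F(\gamma p,\gamma x)=F(p,x)$. Theorem \ref{main} asserts that the
closed $\Gamma$-invariant set
$$Z=\{x\in X: F(\cdot,x)\text{ is constant}\}$$
is all of $X$. Passing to a subgroup of index two if necessary, we assume that
$\Gamma$ preserves the orientation of $X$. Fix a compact set $C\subset N$ with
$\Gamma C=N$.

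By invariance, $F$ attains its maximum, so $Z\neq\emptyset$ by the maximum
principle. If $X$ is an interval and $x$ is an endpoint, then $F(\cdot,x)$ is
$\Gamma$-invariant and attains its own maximum, so $x\in Z$. Thus each component
of $X\setminus Z$ is an oriented open arc $(a,b)$ with $a,b\in Z$, where on the
circle we allow $a=b$ for the moment. We call these components {\em gaps}. They
are permuted by $\Gamma$. For $z\in Z$, write $F(z)$ for the constant value of
$F(\cdot,z)$.

\begin{lem}\label{gap}
If $Z\ne X$, there is a gap $J=(a,b)$ with finite $\Gamma$-orbit such that
$F(a)\neq F(b)$ and
$$|F(p,x)-F(a)|\le|F(b)-F(a)|\quad\text{for all }(p,x)\in N\times\overline{J}.$$
\end{lem}
\begin{pf}
For each gap $J=(a,b)$ put
$$\delta_J=\max\{|F(p,x)-F(a)|: p\in C,\ x\in\overline{J}\}.$$
The gaps are disjoint and $F$ is uniformly continuous on $C\times X$. Hence, for
each $\epsilon>0$, only finitely many gaps have $\delta_J\ge\epsilon$. We may
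therefore choose $J$ so that $\delta=\delta_J$ is as large as possible.

Given $p\in N$, take $\gamma$ with $\gamma p\in C$. Then for $x\in\overline{J}$,
$$|F(p,x)-F(a)|=|F(\gamma p,\gamma x)-F(\gamma a)|\le\delta_{\gamma J}\le\delta .$$
So $\delta$ is the maximum of $|F-F(a)|$ on all of $N\times\overline{J}$. It is
positive, because $F(\cdot,x)$ is non-constant for $x\in J$. If it is attained
at $(p_0,x_0)$, the maximum principle gives
$x_0\in Z\cap\overline{J}=\{a,b\}$. As $\delta>0$, we must have $x_0=b$, that
is, $|F(b)-F(a)|=\delta$.

Finally, $\delta_{\gamma J}\ge|F(\gamma b)-F(\gamma a)|=\delta$ for every
$\gamma\in\Gamma$, so there are only finitely many gaps $\gamma J$.
\end{pf}

\section{First-passage points}\label{passage}

\begin{propo}\label{interval}
Let a subgroup $\Lambda\subset\Gamma$ of finite index act on $[a,b]$ by
increasing homeomorphisms. Let $u:N\times[a,b]\to[-1,1]$ be continuous,
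$\Lambda$-invariant and harmonic in the first variable, with $u(\cdot,a)=0$ and
$u(\cdot,b)=1$. Then $u(\cdot,x)$ is constant for some $x\in(a,b)$.
\end{propo}
\begin{pf}
Suppose not. For $p\in N$ and $0<t<1$, define the {\em first-passage point}
$$x_t(p)=\min\{x\in[a,b]: u(p,x)^2\ge t\}.$$
By continuity, $a<x_t(p)<b$ and $u(p,x_t(p))^2=t$. The map
$(t,p)\mapsto x_t(p)$ is Borel, since $x_t(p)\le y$ is equivalent to the closed
condition $\max_{x\le y}u(p,x)^2\ge t$. Put
$$A(p,q)=\mathrm{area}\,\{(s,t)\in(0,1)^2: x_s(q)<x_t(p)\}.$$
Each $\gamma\in\Lambda$ is increasing, so $x_t(\gamma p)=\gamma x_t(p)$ and
$A(\gamma p,\gamma q)=A(p,q)$. Exchanging $s$ and $t$ shows that $A(q,p)$ is the
area of the set where $x_s(q)>x_t(p)$. Hence $A(p,q)+A(q,p)\le1$, and lemma
\ref{half} applies to $A$.

On the other hand, if $0<s<u(q,x_t(p))^2$, then $u(q,\cdot)^2$ reaches the level
$s$ strictly before $x_t(p)$. In other words $x_s(q)<x_t(p)$. Therefore
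$$A(p,q)\ge\int_0^1u(q,x_t(p))^2\,dt .$$
For fixed $p$ and $t$, the function $h=u(\cdot,x_t(p))$ is bounded, harmonic and
non-constant, and $h(p)^2=t$. By (\ref{strict}), for every $p\in N$,
$$\int_N k(p,q)A(p,q)\,dq\ \ge\ \int_0^1\!\int_N k(p,q)\,u(q,x_t(p))^2\,dq\,dt
\ >\ \int_0^1t\,dt\ =\ \frac12 .$$
This contradicts lemma \ref{half}.
\end{pf}

\section{Conclusion of the proof}\label{end}

Suppose that $Z\ne X$, and let $J=(a,b)$ be the gap given by lemma \ref{gap}.
Since $F(a)\ne F(b)$, the points $a$ and $b$ are distinct, so
$\overline{J}=[a,b]$ is an interval. The stabilizer $\Lambda$ of $J$ has finite
index in $\Gamma$ and acts on $[a,b]$ by increasing homeomorphisms. The function
$$u(p,x)=\frac{F(p,x)-F(a)}{F(b)-F(a)}$$
satisfies the hypotheses of proposition \ref{interval}. Hence some point of $J$
belongs to $Z$, which is impossible for a gap. This proves theorem \ref{main}.
\hfill$\square$

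\section{Discrete harmonic functions}\label{discrete}

A discrete analogue of the theorem, for actions on the interval, was obtained by
Feres and Ronshausen \cite{fr}; we rely on \cite{matsumoto} for this
attribution. Our argument covers the discrete setting without change.

\begin{theor}
Let a countable group $\Gamma$ act by homeomorphisms on $X=S^1$ or $[0,1]$, and
let $\mu$ be a symmetric probability measure whose support generates $\Gamma$.
If $\varphi:X\to\mathbb{R}$ is continuous and
$\varphi(x)=\sum_\gamma\mu(\gamma)\varphi(\gamma x)$ for all $x$, then $\varphi$
is $\Gamma$-invariant.
\end{theor}
\begin{pf}
Take $N=\Gamma$, with counting measure and the action by left translations. Put
$$k(p,q)=\sum_{n\ge1}2^{-n}\mu^{*n}(q^{-1}p),\qquad F(p,x)=\varphi(p^{-1}x).$$
The kernel $k$ is positive, symmetric and invariant, and $\sum_q k(p,q)=1$. Call
a bounded function on $N$ harmonic if it satisfies (\ref{mean}). The maximum
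principle then follows from $k>0$, so the three facts of section \ref{heat}
hold. Subgroups of finite index have finite fundamental domains, and $F$ is
continuous, invariant and harmonic in $p$. The proof of theorem \ref{main} now
shows that $F(p,x)$ does not depend on $p$.
\end{pf}

Symmetry cannot be omitted. If $\mu$ gives mass $1/2$ to each of the
homeomorphisms $x\mapsto x\pm\frac12x(1-x)$ of $[0,1]$, then $\varphi(x)=x$
satisfies the mean value equation but is not invariant.

\end{document}
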